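\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\re}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\WF}{W\!F}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{ass}{Assumption}
\renewcommand{\theass}{\Alph{ass}}

\title{Semiclassical Propagation of Singularities for Schr\"odinger Equations with Coefficients of Critical Growth}
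\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Schr\"odinger equations on $\re^n$ whose metric is a symbol of order zero and whose potential is a symbol of order two. For long-range perturbations of the Laplacian, Nakamura characterized the wave front set of solutions by means of the initial state and the classical flow. We extend this characterization to the critical class, provided that Jacobi fields along the escaping geodesics grow with an exponent less than $4/3$ and that the high energy trajectories have not yet come back. For asymptotically flat metrics no rate of decay is needed. Counterexamples show that neither the exponent $4/3$, nor the bound on the time, nor the nontrapping condition can be relaxed.
\end{abstract}

\section{Introduction}

This paper concerns the operator
\[
H=-\frac12\sum_{j,k=1}^n\pa_{x_j}a_{jk}(x)\pa_{x_k}+V(x)\quad\text{on }L^2(\re^n),
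\]
with smooth real coefficients in the following class.

\begin{ass}
The matrix $\ba(x)=(a_{jk}(x))$ is symmetric and uniformly positive definite, and for every multi-index $\alpha$,
\[
|\pa_x^\alpha\ba(x)|\le C_\alpha\jap{x}^{-|\alpha|},\qquad |\pa_x^\alpha V(x)|\le C_\alpha\jap{x}^{2-|\alpha|}.
\]
\end{ass}

This is the endpoint $\mu=0$ of the long-range condition
\begin{equation}\label{LR}
|\pa_x^\alpha(\ba(x)-I)|\le C_\alpha\jap{x}^{-\mu-|\alpha|},\qquad |\pa_x^\alpha V(x)|\le C_\alpha\jap{x}^{2-\mu-|\alpha|}.
\end{equation}
Such operators are essentially self-adjoint on $C_0^\infty(\re^n)$, and we put $u(t)=e^{-itH}u_0$ for $u_0\in L^2(\re^n)$. Let
\[
k(x,\xi)=\tfrac12\,\xi\cdot\ba(x)\xi,\qquad p=k+V,\qquad \Phi_t=\exp tH_p .
\]
We write $\Phi_t(x,\xi)=(y(t;x,\xi),\eta(t;x,\xi))$. The position component of $\exp tH_k(x,\xi)$ is denoted by $\tilde y(t;x,\xi)$; it is a geodesic of the metric $\ba^{-1}$. The Weyl quantization of $b$ is $\Op(b)$, and $a_h(x,\xi)=a(x,h\xi)$. For $\xi_0\ne0$ and $t_0>0$ we consider the following property.

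\begin{itemize}
\item[(P)] There is a neighborhood $U$ of $(x_0,\xi_0)$ such that, for every $u_0\in L^2(\re^n)$, we have $(x_0,\xi_0)\notin\WF(u(t_0))$ if and only if some $a\in C_0^\infty(U)$ with $a(x_0,\xi_0)\neq0$ satisfies
\begin{equation}\label{test}
\norm{\Op(a_h\circ\Phi_{t_0})u_0}=O(h^\infty)\quad\text{as }h\to0.
\end{equation}
\end{itemize}

Nakamura \cite[Theorem 1.1]{N2} proved (P) for all $t_0>0$ when \eqref{LR} holds with $\mu>0$ and $(x_0,\xi_0)$ is \emph{backward nontrapping}, that is, $|\tilde y(t;x_0,\xi_0)|\to\infty$ as $t\to-\infty$. (The restriction on $\supp a$ is made in his proof; see \cite[Subsection 3.4]{N2}.) Our first result removes the rate of decay and admits potentials of quadratic growth.

\begin{thm}\label{T1}
Suppose that Assumption A holds, that $\ba(x)\to I$ as $|x|\to\infty$, and that
\[
\limsup_{|x|\to\infty}|x|^{-2}\,x\cdot\nabla V(x)\le\omega^2
\]
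with some $\omega\ge0$. If $(x_0,\xi_0)$ is backward nontrapping, then {\rm(P)} holds for $0<t_0<\pi/\omega$. In particular, it holds for all $t_0>0$ if $\omega=0$.
\end{thm}

Theorem \ref{T1} is a consequence of a result in which the metric need not converge to anything at infinity. Its hypotheses involve two quantities.

\begin{defn}
We say that $(x_0,\xi_0)$ is \emph{backward nontrapping with exponent} $\gamma\ge1$ if there is $C>0$ such that, for all $(x,\xi)$ near $(x_0,\xi_0)$,
\begin{equation}\label{escape}
\jap{\tilde y(t;x,\xi)}\ge C^{-1}\jap{t},\qquad t\le0,
\end{equation}
and every Jacobi field $J$ along $\tilde y(\cdot\,;x,\xi)$ satisfies
\begin{equation}\label{jacobi}
|J(t)|+\jap{t}|J'(t)|\le C\Bigl(\frac{\jap{t}}{\jap{t'}}\Bigr)^{\gamma}\bigl(|J(t')|+\jap{t'}|J'(t')|\bigr),\qquad t\le t'\le0 .
\end{equation}
Here $J'$ is the covariant derivative.
\end{defn}

\begin{defn}
The \emph{return time} $T_*$ of $(x_0,\xi_0)$ is the supremum of those $T\geq0$ for which there is $C>0$ such that
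\[
\jap{y(t;x,\lambda\xi)}\ge C^{-1}\lambda|t|
\]
for $-T\le t\le0$, $\lambda\ge C$ and all $(x,\xi)$ near $(x_0,\xi_0)$.
\end{defn}

\begin{thm}\label{T2}
Suppose that Assumption A holds and that $(x_0,\xi_0)$ is backward nontrapping with exponent $\gamma<4/3$. Then $T_*>0$, and $T_*=\infty$ if $\nabla V(x)=o(|x|)$. Property {\rm(P)} holds for $0<t_0<T_*$.

More precisely, for such $t_0$ there is a neighborhood $U$ of $(x_0,\xi_0)$ with the following property. For $a\in C_0^\infty(U)$, $0<\delta<4-3\gamma$ and any $N$, there is an $h$-dependent symbol $\tilde a$, supported in $\supp a$, such that $|\pa^\alpha(\tilde a-a)|\le C_\alpha h^{\delta-|\alpha|/3}$ for all $\alpha$ and
\begin{equation}\label{egorov}
\bigl\|\Op(a_h\circ\Phi_{t_0})-e^{it_0H}\Op(\tilde a_h)e^{-it_0H}\bigr\|=O(h^N).
\end{equation}
\end{thm}

Condition \eqref{jacobi} can be read off from the curvature. It holds with some $\gamma<4/3$ if, for large $|t|$, the eigenvalues of $t^2R(\cdot,\dot{\tilde y})\dot{\tilde y}$ stay in a fixed compact subset of $(-4/9,17/18)$; see Lemma \ref{curv}. For $n=1$, Assumption A alone gives \eqref{escape} and \eqref{jacobi} with $\gamma=1$.

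It is natural to ask whether (P) holds in the whole class of Assumption A, or for all times, or at trapped points. Each of these questions has a negative answer.

\begin{thm}\label{T3}
Let $n=2$.
\begin{enumerate}
\item[\rm(i)] There is an operator satisfying Assumption A with $V=0$, all of whose geodesics escape linearly, and a point $(x_0,\xi_0)$ which is backward nontrapping with exponent $4/3$, such that the following is true. For every $t_0>0$ there is $u_0\in L^2(\re^2)$ such that $u(t_0)$ vanishes near $x_0$, but \eqref{test} fails for every $a\in C_0^\infty(\re^4)$ with $a(x_0,\xi_0)\ne0$.
\item[\rm(ii)] For any $\mu>0$, the same failure occurs at $t_0=\pi$ for an operator without trapped geodesics such that $\ba$ and $V-x_1^2/2$ satisfy \eqref{LR}. For this operator $\omega=1$.
\item[\rm(iii)] There are an operator with $V=0$ and $\ba=I$ outside a compact set, a trapped point $(x_0,\xi_0)$ and $u_0\in L^2(\re^2)$ such that $(x_0,\xi_0)\in\WF(u(2\pi))$, although every neighborhood of $(x_0,\xi_0)$ supports a symbol $a$ with $a(x_0,\xi_0)\neq0$ which satisfies \eqref{test} with $t_0=2\pi$.
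\end{enumerate}
\end{thm}

Thus the strict inequalities $\gamma<4/3$ and $t_0<\pi/\omega$ are optimal for the classes considered. This does not exclude that (P) holds beyond them for particular operators.

The number $4/3$ arises as follows. A trajectory with momentum of size $1/h$ is at distance $\tau\sim|t|/h$ from the origin at time $t$. There the Hamiltonian varies on the scales $\tau$ in $x$ and $1/h$ in $\xi$, so the effective Planck constant is $\hbar=h/\tau$. On these scales, a derivative of the transported symbol costs a factor $\tau^\gamma$. The first correction to the Poisson bracket therefore has size $\hbar^2\tau^{3\gamma}$ per unit of $\log\tau$, and this equals $h^{4-3\gamma}$ when $\tau=1/h$.

Two things are needed to turn this count into a proof. The transported symbols violate the uncertainty principle for the metric in which we estimate them, so we never compose two of them. We only commute them with the differential operator $H$, and we bound the remainders in the Hilbert--Schmidt norm. We also have to return to a good symbol class at the end. For this we pull everything back to the initial phase space, and we control derivatives along the coordinate vector fields of all times simultaneously. No modified free propagator or asymptotic momentum is used. At $\gamma=4/3$ the cubic correction survives in the limit and convolves the symbol with an Airy function. This destroys its compact support and leads to Theorem \ref{T3}(i).

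The microlocal regularity theory for variable coefficients began with the smoothing theorem of Craig, Kappeler and Strauss \cite{CKS}. Necessary and sufficient conditions were obtained by Hassell and Wunsch \cite{HW} and Ito and Nakamura \cite{IN} on scattering manifolds, and by Nakamura \cite{N1,N2} on $\re^n$. See \cite{HN} for Dollard type modifiers and \cite{MNS} for the analytic category. Metric perturbations of harmonic oscillators were treated by Mao and Nakamura \cite{MN}, who also describe the recurrence at $t=\pi$, and by Mao \cite{Ma}. Characterizations by wave packet transforms are given in \cite{KI,KOY,AM}, and spacetime singularities are studied in \cite{FI,IT}. As far as we know, all earlier characterizations for variable metrics assume that the coefficients approach a model at a power rate. For metrics which need not converge at infinity and quadratically bounded potentials, Doi \cite{Do} proved microlocal smoothing, which gives a sufficient condition for regularity. His time interval, like ours, is unbounded for subquadratic potentials. Related one-sided results on manifolds with ends are due to Fukushima \cite{Fu}.

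On the other hand, in the variable $\log\tau$ our problem is an Egorov theorem on the Ehrenfest time scale. The balance between $\hbar^2$ and three derivatives of the flow is familiar from that subject; see Bambusi, Graffi and Paul \cite{BGP} and especially Bouzouina and Robert \cite{BR}. Prouff \cite{Pr} proved a general Egorov theorem in the Weyl--H\"ormander calculus, also by a Dyson expansion. A direct argument by means of a time-dependent symbol class is mentioned, but not pursued, in the introduction of \cite{N2}. The Airy profile of Wigner functions near curved Lagrangian manifolds goes back to Berry \cite{Be}. Unstable radial trajectories of Hamiltonians homogeneous of degree zero, like the one in our first example, were studied by Herbst and Skibsted \cite{HS}.

Section 2 contains the estimates on the classical flows. Theorems \ref{T1} and \ref{T2} are proved in Section 3, and Theorem \ref{T3} in Section 4. A remainder estimate for the Weyl product is deferred to the Appendix.

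We use the standard semiclassical calculus, including the class $S_{1/3}$ of symbols with $\pa^\alpha a=O(h^{-|\alpha|/3})$, and the semiclassical description of the wave front set \cite{DS,Zw}. We often use the Hilbert--Schmidt bound
\begin{equation}\label{HS}
\norm{\Op(b)}\le(2\pi)^{-n/2}\norm{b}_{L^2(\re^{2n})}.
\end{equation}

\section{Hamilton flows}

Complex conjugation commutes with $H$ and acts on Weyl symbols by $b\mapsto\bar b\circ\iota$, where $\iota(x,\xi)=(x,-\xi)$. Also $\iota\circ\Phi_t=\Phi_{-t}\circ\iota$. We may therefore reverse the direction of time. From now on Definitions 1 and 2 are read for $t\ge0$, with the word \emph{forward}, and $T$ takes the place of $t_0$.

\subsection{Growth of Jacobi fields}

\begin{lem}\label{curv}
Let $\mathcal K(t)=R(\cdot,\dot{\tilde y})\dot{\tilde y}$. Suppose that $\norm{t^2\mathcal K(t)-\frac14}\le\nu^2$ for $t\ge t_1$, for all geodesics starting near $(x_0,\xi_0)$. Then \eqref{jacobi} holds with $\gamma=\nu+\frac12$.
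\end{lem}

\begin{proof}
In a parallel orthonormal frame we have $J''+\mathcal KJ=0$. Writing $J(t)=t^{1/2}w(\log t)$, we get $w''=(\frac14-t^2\mathcal K)w$. Hence the logarithmic derivative of $\nu|w|+|w'|$ is at most $\nu$. The bounded interval of remaining times only affects the constant.
\end{proof}

The value $\nu=5/6$ gives the interval $(-4/9,17/18)$ mentioned in the introduction.

\begin{prop}\label{flat}
If $\ba(x)\to I$ as $|x|\to\infty$, then every forward nontrapping point is forward nontrapping with exponent $\gamma$, for any $\gamma>1$.
\end{prop}

\begin{proof}
The functions $\ba(R\,\cdot)$ are bounded in $C^\infty(\{\frac12<|x|<2\})$ and converge uniformly to $I$ as $R\to\infty$. So they converge with all derivatives, that is,
\begin{equation}\label{littleo}
\pa^\alpha(\ba(x)-I)=o(|x|^{-|\alpha|}).
\end{equation}
For geodesics starting near the given point, $|\dot{\tilde y}|$ is bounded above and below, and $\ddot{\tilde y}=o(|\tilde y|^{-1})$. Thus $(|\tilde y|^2)''\ge c>0$ wherever $|\tilde y|\ge R_0$, if $R_0$ is large. At some time the given geodesic has $|\tilde y|>R_0$ and $(|\tilde y|^2)'>0$, and so do all nearby geodesics. Convexity now gives \eqref{escape}. By \eqref{littleo}, $t^2\mathcal K(t)\to0$ uniformly, and Lemma \ref{curv} applies with any $\nu>\frac12$.
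\end{proof}

\subsection{The high energy flow in logarithmic time}

In the rest of this section and in Section 3, $(x_0,\xi_0)$ is forward nontrapping with exponent $\gamma<4/3$, and $\kappa=\gamma-1$. The letter $U$ denotes a small bounded neighborhood of this point, and $h>0$ is small. For $0\le t\le T$ and $z=(x,\xi)\in U$ we set
\[
e^s=1+t/h,\qquad e^S=1+T/h,
\]
\[
Y(s)=Y(s,z)=\bigl(e^{-s}y(t;x,\xi/h),\;h\,\eta(t;x,\xi/h)\bigr).
\]
Since $|H_p(k+\jap x^2)|\le C(k+\jap{x}^2)$, we have $|\eta|\le C/h$ and $|y|\le Ce^s$. So $Y$ is bounded. With $Y=(X,\Xi)$, the Hamilton equations become $dY/ds=F^0_s(Y)+F^1_s(Y)$, where
\[
F^0_s=\bigl((\pa_\xi k)(e^sX,\Xi)-X,\;-e^s(\pa_xk)(e^sX,\Xi)\bigr),\qquad
F^1_s=\bigl(0,\,-h^2e^s(\nabla V)(e^sX)\bigr).
\]
On the set
\[
D_s(K)=\bigl\{(X,\Xi):\ |(X,\Xi)|\le K,\ e^{-s}\jap{e^sX}\ge1/K\bigr\},\qquad K\ge1,
\]
Assumption A gives
\begin{equation}\label{field}
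|\pa_Y^\alpha F^0_s|\le C_{\alpha K},\qquad|\pa_Y^\alpha F_s^1|\le C_{\alpha K}\,h^2e^{2s}.
\end{equation}
The $1/(2K)$-neighborhood of $D_s(K)$ lies in $D_s(2K)$. Let $A(s,s')$ be the propagator, from $s'$ to $s$, of the equation linearized along $Y(\cdot,z)$. It is a matrix-valued function of $z\in U$. Put
\[
E(s,s')=\begin{cases}e^{\kappa(s-s')},&s\ge s',\\ e^{\gamma(s'-s)},&s\le s'.\end{cases}
\]

\begin{prop}\label{flow}
{\rm(i)} We have $T_*>0$, and $T_*=\infty$ if $\nabla V=o(|x|)$.

{\rm(ii)} If $0<T<T_*$, there are $U$, $K$ and $C$ such that, for small $h$, $z\in U$ and $s,s'\in[0,S]$,
\[
Y(s,z)\in D_s(K),\qquad\norm{A(s,s')}\le CE(s,s').
\]
\end{prop}

\begin{proof}
Let $\tilde Y$ and $\tilde A$ be the corresponding objects for $V=0$. They do not depend on $h$. By \eqref{escape}, $\tilde Y(s)\in D_s(K)$ for some $K$ and all $s\ge0$. A solution $(\delta x,\delta\xi)$ of the linearized geodesic flow gives the Jacobi field $J=\delta x$, with $J'=\ba\,\delta\xi+O(\jap{\tilde y}^{-1})\delta x$. Hence \eqref{jacobi} says that $\norm{\tilde A(s,s')}\le Ce^{\kappa(s-s')}$ for $s\ge s'$.

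On $D_s(2K)$ we have $|F^1_s|\le\e e^{s-S}$, where
\[
\e=(T+h)^2e^{-S}\sup\{|\nabla V(x)|:\ |x|\le2Ke^S\}.
\]
This number is small if $T$ and $h$ are small. If $\nabla V=o(|x|)$, it tends to $0$ with $h$ for every fixed $T$. Suppose that $\e$ is small, and let $\Delta=Y-\tilde Y$. As long as $|\Delta(s)|^2\le\e e^{s-S}$, Duhamel's formula and \eqref{field} give
\[
|\Delta(s)|\le C_1\int_0^se^{\kappa(s-s')}\bigl(|\Delta(s')|^2+\e e^{s'-S}\bigr)ds'\le3C_1\e e^{s-S}.
\]
This improves the assumed bound, so it holds on $[0,S]$. Thus $Y(s)\in D_s(2K)$, which proves (i).

The coefficient matrices of the two linearized equations differ by $O(|\Delta|+h^2e^{2s})$, and the integral of this over $[0,S]$ is bounded. By Gronwall's inequality, $\norm{A(s,s')}\le Ce^{\kappa(s-s')}$ for $s\ge s'$, provided that $T$ is at most some small $T_1>0$. If $T_1<T<T_*$, then $Y(s)\in D_s(K')$ on $[0,S]$ for some $K'$, by the definition of $T_*$. The additional $s$-interval has length at most $\log(T/T_1)$, so the estimate persists by \eqref{field}.

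Finally, $e^{(s-s')/2}A(s,s')$ is symplectic, and a symplectic matrix has the same norm as its inverse. Therefore $\norm{A(s',s)}=e^{s-s'}\norm{A(s,s')}$, which gives the remaining case.
\end{proof}

\begin{prop}\label{return}
Under the hypotheses of Theorem \ref{T1}, $T_*\ge\pi/\omega$.
\end{prop}

\begin{proof}
Let $T<\pi/\omega$. Choose $\omega_1>\omega$ and $\e>0$ so that $\phi(t)=\sin(\omega_1(t+\e))$ is positive on $[0,T]$. Put $r(t)=h|y(t;x,\xi/h)|$, so that $r(t)\le C(t+h)$. Fix $r_0>0$. Where $r\ge r_0$, \eqref{littleo} gives $h\ddot y=-h\nabla V(y)+o(1)$ as $h\to0$. Hence, for small $h$,
\begin{equation}\label{sturm}
\ddot r\ge h\,\ddot y\cdot y/|y|\ge-\omega_1^2r\quad\text{wherever }r\ge r_0 .
\end{equation}
Fix $0<t_2<\min(T,T_*)$. Then $r(t)\ge ct-h$ on $[0,t_2]$. If $t_1>0$ is small enough, it follows that $(r/\phi)(t_1)<(r/\phi)(t_2)$ for small $h$. So the Wronskian $\dot r\phi-r\dot\phi$ is positive somewhere in $[t_1,t_2]$. Choose $r_0<\frac12\min(ct_1,\,ct_2\min_{[0,T]}\phi)$. By \eqref{sturm}, the Wronskian is nondecreasing as long as $r\ge r_0$. Consequently $r/\phi$ increases on $[t_2,T]$, and $r$ stays above $r_0$ there.
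\end{proof}

\subsection{A class of functions adapted to the flow}

Fix $0<T<T_*$ and $U$ as in Proposition \ref{flow}(ii). We may assume $S\ge1$. Set
\[
m(s)=S\max\bigl(e^{\gamma s},e^{\kappa(S-s)}\bigr),\qquad \hbar(s)=he^{-s}.
\]
Then $S\,E(s,s')\le m(s')$ for all $s,s'\in[0,S]$. Since $e^S\le C/h$ and $\kappa<1/3$,
\begin{equation}\label{weights}
\hbar^2m^3\le CS^3h^{4-3\gamma},\qquad\hbar m\le Ch^{2/3},\qquad hm\le Ch^{-1/3},\qquad m(0)\le Ch^{-1/3}.
\end{equation}

The map $Y(s,\cdot)$ is a diffeomorphism of $U$ onto its image. Let $Z_{s,i}$ be the vector field on $U$ which corresponds under this map to $m(s)^{-1}\pa/\pa Y_i$. Thus
\begin{equation}\label{ZY}
Z_{s',i}Y(s)=m(s')^{-1}A(s,s')e_i .
\end{equation}
A \emph{word} of length $N\ge0$ is a product $\cZ=Z_{s_1,i_1}\cdots Z_{s_N,i_N}$. The times $s_1,\dots,s_N\in[0,S]$ are unrelated to one another. Let $\cA$ be the class of smooth functions $f$ on $U$, depending on $h$ and possibly on $s$, such that $|\cZ f|\le C_N$ for all words of length $N$ and all $N$, uniformly in the parameters. This class is an algebra, and it is stable under every $Z_{s,i}$. Since $Y(0,z)=z$, \eqref{weights} shows that
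\begin{equation}\label{S13}
|\pa_z^\alpha f|\le C_\alpha h^{-|\alpha|/3},\qquad f\in\cA .
\end{equation}

\begin{lem}\label{words}
For words $\cZ$ of length $N$ we have
\[
{\rm(a)}\quad|\cZ Y(s)|\le C_N/S\quad(N\ge1),\qquad\qquad{\rm(b)}\quad\norm{\cZ A(s,s')}\le C_NE(s,s')\quad(N\ge0).
\]
In particular, $c\circ Y(s)\in\cA$ if all derivatives of $c$ are uniformly bounded on $D_s(K)$, and $C_0^\infty(U)\subset\cA$.
\end{lem}

\begin{proof}
For $N=0$, (b) is Proposition \ref{flow}(ii). By \eqref{ZY}, (b) for length $N-1$ implies (a) for length $N$. Assume (a) up to length $N$ and (b) up to length $N-1$. Let $M(s)=D(F^0_s+F^1_s)(Y(s))$. By the chain rule and \eqref{field}, $\norm{\cZ'M(s)}\le C/S$ for words $\cZ'$ of length between $1$ and $N$. Apply $\cZ$ to the equation $\pa_sA=MA$, $A(s',s')=I$. This gives
\[
\cZ A(s,s')=\sum\int_{s'}^sA(s,\sigma)\,(\cZ'M(\sigma))\,(\cZ''A(\sigma,s'))\,d\sigma ,
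\]
where the sum runs over the splittings of $\cZ$ into subwords $\cZ',\cZ''$ with $\cZ'$ nonempty. For $\sigma$ between $s'$ and $s$ we have $E(s,\sigma)E(\sigma,s')=E(s,s')$, and $|s-s'|\le S$. This proves (b) for length $N$. The last assertion follows from (a) and the chain rule.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}

\subsection{The Heisenberg equation}

For $f\in C_0^\infty(U)$ let $\cB_sf=f_h\circ\Phi_{-t}$, where $t=h(e^s-1)$. Liouville's theorem gives $\norm{\cB_sf}_{L^2}=h^{-n/2}\norm f_{L^2}$. On $\supp\cB_sf$ we have $\jap x\ge e^s/K$ and $|\xi|\le K/h$. By the definition of $Z_{s,i}$,
\begin{equation}\label{deriv}
\pa_x^\nu\pa_\xi^\alpha\cB_sf=(e^{-s}m)^{|\nu|}(hm)^{|\alpha|}\,\cB_s\bigl(Z_s^{(\nu,\alpha)}f\bigr),
\end{equation}
where $Z_s^{(\nu,\alpha)}$ is the corresponding word in $Z_{s,1},\dots,Z_{s,2n}$. Fix $0<\delta<4-3\gamma$.

\begin{prop}\label{heis}
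For every $N$ there is a differential operator $\cR(s)$ on $U$ with the following properties.
\begin{enumerate}
\item[\rm(i)] If $f\in\cA$, then $Sh^{-\delta}\cR(s)f\in\cA$.
\item[\rm(ii)] Let $f(s)\in\cA$ be smooth in $s$ and supported in a fixed compact subset of $U$. Then $B(t)=\Op(\cB_sf(s))$ satisfies, in operator norm and uniformly for $t\in[0,T]$,
\[
\frac{dB}{dt}+i[H,B]=\frac1{he^s}\Op\bigl(\cB_s(\pa_sf+\cR(s)f)\bigr)+O(h^N).
\]
\end{enumerate}
\end{prop}

\begin{proof}
The Weyl symbol of $H$ is $p+V_0$, where $V_0=\frac18\sum\pa_j\pa_ka_{jk}$. Let $b=\cB_sf(s)$. Since $dt/ds=he^s$,
\[
\pa_tb+H_pb=(he^s)^{-1}\cB_s\pa_sf.
\]
By \eqref{deriv} and \eqref{weights}, Lemma \ref{moyal} applies to $b$ with $\rho=e^s$. Its remainder of order $N'$ is $O(h^{N'/3-n/2-4})$ in $L^2$. We choose $N'$ so large that this is $O(h^N)$, and use \eqref{HS}. Terms of even order cancel in the commutator. Up to the remainder, the symbol of $i[H,B]$ is therefore $H_pb$ plus a finite linear combination of the terms
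\[
\pa_x^\alpha\pa_\xi^\nu p\cdot\pa_\xi^\alpha\pa_x^\nu b\quad(j\ge3),\qquad\pa_x^\alpha V_0\cdot\pa_\xi^\alpha b\quad(j\ge1,\ \nu=0),
\]
where $j=|\alpha|+|\nu|$. In the variables $(X,\Xi)=(e^{-s}x,h\xi)$,
\[
p=h^{-2}\bigl[k(e^sX,\Xi)+h^2V(e^sX)\bigr],\qquad V_0=h^{-2}\hbar^2\bigl[e^{2s}V_0(e^sX)\bigr].
\]
Both brackets have uniformly bounded derivatives on $D_s(K)$. By \eqref{deriv} and Lemma \ref{words}, these terms, multiplied by $he^s$, have the respective forms
\[
\hbar^{j-1}m^j\,\cB_s\bigl(c\,Z_s^{(\nu,\alpha)}f\bigr),\qquad\hbar^{j+1}m^j\,\cB_s\bigl(c\,Z_s^{(0,\alpha)}f\bigr),\qquad c\in\cA.
\]
This defines $\cR(s)$. By \eqref{weights}, each of the scalar factors is at most $C\hbar^2m^3\le Ch^\delta/S$, which gives (i).
\end{proof}

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem \ref{T2}]
The assertions on $T_*$ are Proposition \ref{flow}(i). Let $a\in C_0^\infty(U)$, and define
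\[
f_0=a,\qquad f_{l+1}(s)=\int_s^S\cR(s')f_l(s')\,ds',\qquad f=f_0+\dots+f_L .
\]
By Proposition \ref{heis}(i), $h^{-l\delta}f_l\in\cA$. Each $f_l$ is supported in $\supp a$. Moreover $f(S)=a$ and $\pa_sf+\cR f=\cR f_L$. For large $L$, Proposition \ref{heis}(ii) and \eqref{HS} give
\[
\frac{dB}{dt}+i[H,B]=O(h^N).
\]
The kernel of $B(t)$ is a Schwartz function, so we may differentiate $e^{itH}B(t)e^{-itH}$. Integrating over $[0,T]$, we obtain, with $\tilde a=f(0)$,
\[
\Op(a_h\circ\Phi_{-T})=e^{-iTH}\Op(\tilde a_h)e^{iTH}+O(h^N).
\]
This is the time-reversed form of \eqref{egorov}. The bounds on $\tilde a-a$ follow from \eqref{S13}.

We return to the original direction of time. Let $\chi^1\in C_0^\infty$ be supported in $\{a\ne0\}$, and let $\chi^2\in C_0^\infty$ equal $1$ near $\supp a$. The symbol $\tilde a\in S_{1/3}$ is elliptic on $\supp\chi^1$ and vanishes on $\supp(1-\chi^2)$. The calculus in $S_{1/3}$ and \eqref{egorov} give, for every $N$,
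\begin{align*}
\norm{\Op(\chi^1_h)u(t_0)}&\le C_N\norm{\Op(a_h\circ\Phi_{t_0})u_0}+C_Nh^N\norm{u_0},\\
\norm{\Op(a_h\circ\Phi_{t_0})u_0}&\le C_N\norm{\Op(\chi^2_h)u(t_0)}+C_Nh^N\norm{u_0}.
\end{align*}
The first inequality shows that \eqref{test} implies $(x_0,\xi_0)\notin\WF(u(t_0))$. The second gives the converse, if $a$ and $\chi^2$ are supported close enough to $(x_0,\xi_0)$.
\end{proof}

Theorem \ref{T1} follows from Theorem \ref{T2} and Propositions \ref{flat} and \ref{return}.

\section{Proof of Theorem \ref{T3}}

Parts (i) and (ii) are proved together in Subsections 4.1--4.3, where we call them Cases I and II. Let $T>0$ be arbitrary in Case I, and let $T=\pi$ in Case II. Put $e_1=(1,0)$ and $z_0=((2,0),e_1)$. We shall find $v\in L^2(\re^2)$, vanishing near $(2,0)$, such that
\begin{equation}\label{goal}
\limsup_{h\to0}h^{-1/2}\norm{\Op(a_h\circ\Phi_{-T})e^{-iTH}v}>0
\end{equation}
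for every $a\in C_0^\infty(\re^4)$ with $a(z_0)\ne0$. Then $u_0=\overline{e^{-iTH}v}$ and $(x_0,\xi_0)=\iota(z_0)$ have the required properties.

\subsection{The operators}

We start from a model operator $H_0$ with Hamiltonian $p_0$. In Case II it is $H_0=-\frac12\Delta+\frac12x_1^2$.

In Case I, fix a smooth function $\ell(r)\ge\frac12$ with $\ell(r)=|r|$ for $|r|\ge1$. For small $\e\in(0,1/100)$, choose an odd function $G\in C_0^\infty(\re)$, nonnegative on $[0,\infty)$, such that
\[
G(\sigma)=\sigma\ \text{ on }[0,\e],\qquad0\le G'\le1\ \text{ on }[0,1],\qquad G'=0\ \text{ on }[1.1\e,1],
\]
and $|G|+|\sigma G'|\le C\e$ with an absolute constant $C$. Set
\[
F(x)=\tfrac13\ell'(x_1)\,G\bigl(x_2/\ell(x_1)\bigr),\qquad p_0=\tfrac12(\xi_1-F(x)\xi_2)^2+\tfrac12\xi_2^2 .
\]
The function $F$ is a symbol of order $0$, and we fix $\e$ so small that $|x\cdot\nabla F|\le1$. The metric is $dx_1^2+(dx_2+F\,dx_1)^2$. It has determinant $1$, so the associated operator $H_0$, with $V=0$, is $-\frac12$ times its Laplacian. Put $f=\ell^{-1/3}$ and $q=\ell^{2/3}$, and introduce coordinates $(r,y)$ by $x=(r,f(r)y)$. In the \emph{model region} $|y|\le\e\ell(r)^{4/3}$, the metric is $dr^2+f(r)^2dy^2$. There the unitary map $u\mapsto f(r)^{1/2}u(r,f(r)y)$ transforms $H_0$ into
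\[
\tilde H_0=\tfrac12D_r^2+\tfrac12q(r)D_y^2+V_1(r),\qquad V_1=(f^{1/2})''/(2f^{1/2}).
\]

Next we change coordinates near a sparse sequence of points. Let $R_j=4^j$, $j\ge2$. Put $x^j=(R_j,0)$ and $\mu=0$ in Case I, and $x^j=(0,R_j)$ in Case II, where $\mu>0$ is given. Choose a real $\Gamma_0\in C_0^\infty(\{|x|<\frac14\})$ equal to $x_2^4/4$ near $0$. Let $\psi$ be the time-one map of the vector field $(\pa_2\Gamma,-\pa_1\Gamma)$, where
\[
\Gamma(x)=\sum_jR_j^{2-\mu}\Gamma_0\bigl((x-x^j)/R_j\bigr).
\]
Then $\psi$ preserves area and is the identity outside the disjoint balls $|x-x^j|<R_j/4$. It satisfies $\pa^\alpha(\psi^{\pm1}(x)-x)=O(\jap x^{1-\mu-|\alpha|})$, and for some $c>0$,
\begin{equation}\label{shear}
\psi(x)=\bigl(x_1+R_j^{-2-\mu}(x_2-x^j_2)^3,\;x_2\bigr),\qquad|x-x^j|\le cR_j .
\end{equation}
We define $H=\psi^*H_0(\psi^*)^{-1}$, where $\psi^*u=u\circ\psi$. This operator has the form considered in Section 1, with $p=p_0\circ\hat\psi$, where $\hat\psi$ is the cotangent lift of $\psi$. Its coefficients satisfy the estimates stated in Theorem \ref{T3}. In Case II the geodesics are the preimages of straight lines, so none is trapped.

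\begin{lem}
In Case I, all geodesics escape linearly, and $z_0$ is forward nontrapping with exponent $4/3$.
\end{lem}

\begin{proof}
Since $\psi$ is an isometry between the two metrics, we may work with $p_0$. Put $\rho=\xi_1-F\xi_2$. Then
\[
H_{p_0}(x\cdot\xi)=2p_0+\rho\,\xi_2\,x\cdot\nabla F\ge p_0 .
\]
As $|\xi|$ is bounded along geodesics, this gives linear escape, locally uniformly.

Consider unit speed geodesics starting near $z_0$. Let $\sigma=x_2/x_1$ and $\zeta=\xi_2$, so that $\rho=\sqrt{1-\zeta^2}$. With a prime denoting $d/d\log x_1$,
\[
\sigma'=\zeta/\rho-\tfrac13G(\sigma)-\sigma,\qquad\zeta'=\tfrac13G'(\sigma)\zeta .
\]
We may assume that $|\sigma|,|\zeta|\le\e/1000$ initially and, by symmetry, that $\zeta\ge0$. While $|\sigma|\le\e$ and $\rho\ge0.9$, both $w=\zeta-\frac32\sigma$ and $w=2\sigma-\zeta$ satisfy $w'\ge-\frac43w$. So both stay above $-\e/300$. Hence $\sigma\ge-\e/600$ and $\zeta\le3\e$ in this stage, and $\zeta\ge1.49\e$ if $\sigma$ reaches $\e$.

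In the layer $\e\le\sigma\le1.1\e$ we then have $\sigma'\ge1.49\e-\frac43\sigma\ge\e/50$. The layer is therefore crossed once, in logarithmic time at most $5$, and at the exit $\zeta\le3e^{5/3}\e\le16\e$. Afterwards $\zeta$ is constant and $1.1\e\le\sigma\le20\e$. In particular $\rho\ge0.9$ throughout, and $\int|G''(\sigma)|\,d\log x_1$ is uniformly bounded.

The linearized equations are
\[
\delta\sigma'=\rho^{-3}\delta\zeta-\bigl(1+\tfrac13G'\bigr)\delta\sigma,\qquad\delta\zeta'=\tfrac13G'\,\delta\zeta+\tfrac13\zeta G''\,\delta\sigma .
\]
Without the last term this system is triangular. Since $0\le G'\le1$, its propagator from $x_1'$ to $x_1\ge x_1'$ is $O((x_1/x_1')^{1/3})$. The last term is an integrable perturbation, so the bound persists. The normal Jacobi fields are $J=\rho\,x_1\delta\sigma$ times the unit normal. For them, $|J|+\jap t|dJ/dt|$ is comparable to $x_1(|\delta\sigma|+|\delta\zeta|)$, and $x_1$ is comparable to $\jap t$. Tangential Jacobi fields are affine in $t$. This proves \eqref{jacobi} with $\gamma=4/3$.
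\end{proof}

\subsection{Wave packets and trajectories}

Let $y_0=\frac12\e\min\ell^{4/3}$. Fix $\phi\in C_0^\infty((1,3)\times(y_0/4,y_0))$ with $\phi(2,y_0/2)\ne0$. We write $R=R_j$ and $\lambda=\lambda_j$, and define the following data.

\medskip\noindent
\emph{Case I.} Put $\lambda=R/T$, $\xi^j=\lambda e_1$, $\Theta(t)=\int_0^tq(\lambda t')\,dt'$ and $\Theta=\Theta(T)$. Put $L=f(R)\Theta$ and $\beta_j=\lambda R^{-2}L^3$. Then
\[
\Theta\sim\tfrac35TR^{2/3},\qquad L\sim\tfrac35TR^{1/3},\qquad\beta_j\to\beta=(\tfrac35)^3T^2.
\]
With $\mathcal F_2$ the unitary Fourier transform in the second variable, let
\[
v_j=e^{i\lambda r}f(r)^{-1/2}\phi(r,y),\qquad M=\mathcal F_2e^{-iTD_1^2/2},\qquad\Pi(X,\Xi)=(X_1-T\Xi_1,-\Xi_2).
\]

\noindent
\emph{Case II.} Put $\lambda=R^{2+\mu}$, $\xi^j=(-\lambda,R/\pi)$, $\Theta=0$, $L=1$ and $\beta_j=\beta=-1$. Let $v_j=e^{i(\lambda x_1+Rx_2/\pi)}\phi(x)$, and
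\[
(M\phi)(X)=(e^{-i\pi D_2^2/2}\phi)(-X_1,X_2),\qquad\Pi(X,\Xi)=(-X_1,X_2-\pi\Xi_2).
\]

\medskip
In both cases the $v_j$ have the same norm, vanish in a fixed neighborhood of $(2,0)$, and satisfy $\psi^*v_j=v_j$. By linear symplectic covariance,
\begin{equation}\label{meta}
McM^{-1}=\Op(c\circ\Pi)
\end{equation}
for multiplication by a function $c\in\cS(\re^2)$. Write $x=x^j+(X_1,LX_2)$, and define unitary operators $\cT_j$ by
\[
\cT_jg(x)=L^{-1/2}e^{i\Sigma(x)}g(X),\qquad\Sigma(x)=\xi^j\cdot(x-x^j)+\tfrac12\Theta X_2^2+\beta_jX_2^3 .
\]

\begin{lem}\label{quantum}
We have $e^{-iTH}v_j=c_j\cT_j\phi_j+O(\lambda^{-2})$ in $L^2$, where $|c_j|=1$ and $\phi_j\to M\phi$ in $\cS(\re^2)$.
\end{lem}

\begin{proof}
In Case II, $e^{-i\pi H_0}v_j=c_je^{i\xi^j\cdot(x-x^j)}(M\phi)(x-x^j)$ exactly. Cut off $M\phi$ smoothly to the ball of radius $R^{1/2}$, with an error $O(\lambda^{-\infty})$. Composition with \eqref{shear} then gives the claim.

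In Case I we look for a solution of $i\pa_t\tilde u=\tilde H_0\tilde u$ in the form
\[
\tilde u=e^{i\lambda r-i\lambda^2t/2}\bigl(e^{-i\Theta(t)D_y^2/2}w\bigr)(t,z,y),\qquad z=r-\lambda t .
\]
The equation becomes $i\pa_tw=\frac12D_z^2w+P(t)w$, where
\[
P(t)=\tfrac12\bigl(q(\lambda t+z)-q(\lambda t)\bigr)D_y^2+V_1(\lambda t+z).
\]
The coefficients of $P(t)$ and all their $z$-derivatives are $O(\jap{\lambda t}^{-1/3}\jap z^{4/3})$. Define
\[
w_0=e^{-itD_z^2/2}\phi,\qquad w_{l+1}(t)=-i\int_0^te^{-i(t-t')D_z^2/2}P(t')w_l(t')\,dt' .
\]
Then $w_l=O(\lambda^{-l/3})$ in $\cS$, and $w_l$ is supported in $|y|\le y_0$. We take $w=w_0+\dots+w_5$, which solves the equation up to $O(\lambda^{-2})$ in $L^1([0,T];L^2)$.

In the coordinates $(r,y)$, $H_0-\tilde H_0$ is a differential operator with polynomially bounded coefficients which vanish in the model region. Outside that region, $|y|\ge2y_0$ and
\[
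\Theta(t)/|y|\le C\lambda^{-1}\jap{\lambda t}^{5/3}\jap r^{-4/3}\le C\lambda^{-2/3}\jap z^{4/3}.
\]
Integrating by parts in the kernel of $e^{-i\Theta(t)D_y^2/2}$, we see that each derivative of $e^{-i\Theta(t)D_y^2/2}w$ is $O((\Theta(t)/|y|)^N\jap z^{-N'})$ there, for all $N$ and $N'$. So $(H_0-\tilde H_0)\tilde u=O(\lambda^{-\infty})$ in $L^2$. By Duhamel's formula, $e^{-iTH_0}v_j=f^{-1/2}\tilde u(T)+O(\lambda^{-2})$.

The explicit kernel also gives
\[
f^{-1/2}\tilde u(T)=c_j(f(r)\Theta)^{-1/2}e^{i\lambda(r-R)+iy^2/(2\Theta)}g_j(r-R,y/\Theta),
\]
where $g_j=\mathcal F_2[e^{iy^2/(2\Theta)}w(T)]\to M\phi$ in $\cS$. Cut off $g_j$ smoothly to the ball of radius $\lambda^{1/30}$, with an error $O(\lambda^{-\infty})$. Composing with \eqref{shear} amounts to substituting
\[
r-R=X_1+\beta_jX_2^3/\lambda,\qquad y/\Theta=X_2f(R)/f(r).
\]
On the support of the cutoff, $f(R)/f(r)-1=O(\lambda^{-29/30})$. So the phase differs from $\Sigma$ by $O(\lambda^{-7/30})$, and the same bounds hold for all $X$-derivatives. This proves the lemma.
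\end{proof}

Now fix $a\in C_0^\infty(\re^4)$ with $a(z_0)\neq0$. Let $b_j=a_{1/\lambda}\circ\Phi_{-T}$ and $B_j=\Op(b_j)$. By \eqref{HS}, and because $H_p$ commutes with the flow,
\begin{equation}\label{crude}
\norm{B_j}\le C\lambda,\qquad|H_p^lb_j|\le C_l\lambda^l\quad(l\ge0).
\end{equation}

\begin{lem}\label{classical}
There is $a^\flat\in C_0^\infty(\re^2)$ with $a^\flat(2,0)\ne0$ such that, for each fixed $(X,\Xi)$,
\[
\tilde b_j(X,\Xi):=b_j\bigl(x,\nabla\Sigma(x)+(\Xi_1,\Xi_2/L)\bigr)\longrightarrow a^\flat(\Pi(X,\Xi)).
\]
\end{lem}

\begin{proof}
Let $a'=a\circ\hat\psi^{-1}$, so that $b_j=a'_{1/\lambda}\circ\exp(-TH_{p_0})\circ\hat\psi$. By \eqref{shear}, $\hat\psi$ cancels the term $3\beta_jX_2^2/L$ in $\pa_2\Sigma$. In Case II the image of our point under $\hat\psi$ is therefore $(x^j+X,\xi^j+\Xi)+O(\lambda^{-1})$. The linear flow of $p_0$ gives the claim with $a^\flat=a'(\cdot,e_1)$.

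In Case I let $(\rho,\eta)$ be dual to $(r,y)$. In the model region $p_0=\frac12\rho^2+\frac12q(r)\eta^2$. Modulo $O(\lambda^{-1/3})$, the image of our point satisfies
\[
r=R+X_1,\qquad\rho=\lambda+\Xi_1,\qquad y=\Theta X_2,\qquad\Theta\eta=\Theta X_2+\Xi_2 .
\]
Follow the flow of $\frac12\rho^2+\frac12q\eta^2$ backward from time $T$. Both $\eta$ and $\rho^2+q\eta^2$ are conserved. Hence, modulo $O(\lambda^{-1/3})$ and for $0\le t\le T$,
\[
\rho(t)=\lambda+\Xi_1,\qquad r(t)=\lambda t+X_1-(T-t)\Xi_1,\qquad y(t)=-\Xi_2+\eta\,\Theta(t).
\]
Choose $r_1$ large, depending on $(X,\Xi)$. For large $j$, this curve lies in the model region when $r_1/\lambda\le t\le T$, so it is a true trajectory there. At $t=r_1/\lambda$ we have $(r,y)\to(r_1+X_1-T\Xi_1,-\Xi_2)$ and $\xi/\lambda\to e_1$.

It remains to follow the geodesic flow backward for the fixed time $r_1$, with momentum $\xi/\lambda$. The geodesics with $\xi=e_1$ are the integral curves of $\pa_1-F\pa_2$. Along them $\sigma'=-\frac13G(\sigma)-\sigma$ for $x_1\ge1$, so $\sigma\to0$. Each of them therefore coincides, for large $x_1$, with a curve $y=\text{const}$, and every constant occurs exactly once. Let $\Psi(r,y)$ be the point with abscissa $r$ on the integral curve with constant $y$. Then $\Psi$ is a diffeomorphism of $\re^2$ with $\Psi(2,0)=(2,0)$. The claim holds with $a^\flat=a'(\Psi(\cdot),e_1)$.
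\end{proof}

\subsection{Proof of parts (i) and (ii)}

Let $g\in\cS(\re^2)$. We have
\[
\Sigma(x+x'/2)-\Sigma(x-x'/2)=x'\cdot\nabla\Sigma(x)+\beta_jQ_2^3/4\quad\text{for }x'=(Q_1,LQ_2).
\]
Hence $\jap{B_j\cT_j\phi_j,\cT_jg}=\int\tilde b_jW_j\,dX\,d\Xi$, where
\[
W_j(X,\Xi)=(2\pi)^{-2}\int e^{-iQ\cdot\Xi+i\beta_jQ_2^3/4}\,\phi_j(X+Q/2)\,\overline{g(X-Q/2)}\,dQ .
\]
The functions $W_j$ converge in $\cS(\re^4)$, and the $\tilde b_j$ are uniformly bounded. By Lemma \ref{classical} and dominated convergence, the limit of the pairing is
\[
\bigl\langle\Op\bigl(e^{i\beta D_{\Xi_2}^3/4}(a^\flat\circ\Pi)\bigr)M\phi,g\bigr\rangle=\jap{M(a^\sharp\phi),g},\qquad a^\sharp=e^{icD_2^3}a^\flat .
\]
Here we used \eqref{meta}, and $c$ is a nonzero real constant. The function $a^\sharp(2,\cdot)$ is the convolution of $a^\flat(2,\cdot)\in C_0^\infty$ with a rescaled Airy function, so it is entire. It is not identically zero, because $e^{icD_2^3}$ is unitary. Thus $a^\sharp\phi\not\equiv0$. We now fix $g=M(a^\sharp\phi)$. By Lemma \ref{quantum} and \eqref{crude},
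\begin{equation}\label{main}
|\jap{B_je^{-iTH}v_j,\cT_jg}|\longrightarrow\norm{a^\sharp\phi}^2>0 .
\end{equation}

To add up the packets we need a bound for cross terms.

\begin{lem}\label{cross}
There is a continuous seminorm $\norm\cdot_*$ on $\cS(\re^2)$, independent of $a$ and $g$, such that $|\jap{B_j\varphi,\cT_jg}|\le C_{a,g}\lambda^{-2}\norm\varphi_*$ for large $j$ and all $\varphi\in\cS(\re^2)$.
\end{lem}

\begin{proof}
Let $z^j=(x^j,\xi^j)$. The function $\cT_jg$ is the phase space translate by $z^j$ of a function $g^j$ with $\norm{x^\alpha\pa^\nu g^j}\le CR^{(|\alpha|+|\nu|)/3}$. Therefore
\[
\jap{B_j\varphi,\cT_jg}=\int b_j(z)e^{i\vartheta(z)}W(z-z^j/2)\,dz,\qquad\vartheta=x^j\cdot\xi-\xi^j\cdot x+\text{const},
\]
where $W$ is the cross Wigner function of $\varphi$ and $g^j$. By Plancherel's theorem, $\norm{z^\alpha\pa^\nu W}_{L^2}$ is at most $CR^{(|\alpha|+|\nu|)/3}$ times a seminorm of $\varphi$. So we may insert a smooth cutoff to the ball $|z-z^j/2|\le R^{1/2}$, with an error $O(\lambda^{-2})$ times a fixed seminorm of $\varphi$.

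On this ball $p=p_0$. The coefficients of $H_p$ and all their derivatives are $O(\lambda)$ there, and
\[
H_p\vartheta=-z^j\cdot\nabla p_0=-\tfrac12\lambda^2(1+o(1)),
\]
with all derivatives $O(\lambda^2)$. We integrate by parts using $(iH_p\vartheta)^{-1}H_p$. Only the derivatives $H_p^lb_j$ of $b_j$ occur, and they are bounded by \eqref{crude}. Each step gains a factor $CR^{1/3}/\lambda\le C\lambda^{-2/3}$. The ball has volume $O(\lambda^2)$, so five steps suffice.
\end{proof}

The operator $e^{-iTH}$ preserves $\cS$. In Case II this is explicit. In Case I it is bounded on every Sobolev space by ellipticity, and the weights are obtained by commuting with $x^\alpha$ in the usual way. We can thus choose an infinite set $\mathcal J$ of indices inductively, and independently of $a$, so that $\lambda_j\ge\lambda_i^4$ for $i<j$ in $\mathcal J$ and
\[
\Bigl\|\sum_{i\in\mathcal J,\ i<j}\lambda_i^{-1/2}e^{-iTH}v_i\Bigr\|_*\le\lambda_j,\qquad j\in\mathcal J .
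\]
Let $v=\sum_{i\in\mathcal J}\lambda_i^{-1/2}v_i$, and consider $\jap{B_je^{-iTH}v,\cT_jg}$ for $j\in\mathcal J$. The terms with $i<j$ contribute $O(\lambda_j^{-1})$ by Lemma \ref{cross}. Those with $i>j$ contribute $O(\lambda_j^{-1})$ by \eqref{crude}. By \eqref{main}, the term $i=j$ has modulus $\lambda_j^{-1/2}(\norm{a^\sharp\phi}^2+o(1))$. This proves \eqref{goal}. \qed

\subsection{Proof of part (iii)}

Write $x=\sqrt{2(1+\zeta)}\,(\cos\theta,\sin\theta)$, so that $dx=d\zeta\,d\theta$. Consider the metric $w(\zeta)^{-1}d\zeta^2+w(\zeta)d\theta^2$. Here $w$ is smooth and positive for $\zeta>-1$, with $w=1-\zeta^2$ for $|\zeta|\le\frac12$ and $w=2(1+\zeta)$ for $|\zeta|\ge\frac34$. This metric is Euclidean for $|\zeta|\ge\frac34$ and has determinant $1$. So $H$, with $V=0$, is $-\frac12$ times its Laplacian. The annulus $|\zeta|<\frac12$ is isometric to a band around the equator of the unit sphere. Let $z_0=(x_0,\xi_0)$ be a unit covector along the equator $|x|=\sqrt2$, with $\xi_\theta=1$. Choose $u_0\in L^2$, supported in $|x|\le2$, with $z_0\in\WF(u_0)$.

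We first show that $z_0\in\WF(u(2\pi))$. Let $\Delta_S$ be the Laplacian of the sphere, and let $\chi\in C_0^\infty(\re)$ equal $1$ near $1$ and have small support. The semiclassical pseudodifferential operator $\mathcal C=\chi(-h^2\Delta_S)\chi(hD_\theta)$ commutes with $\Delta_S$. It is elliptic at $z_0$ and microsupported over $|\zeta|<\frac18$. Let $\varphi$ be a cutoff to the band which equals $1$ for $|\zeta|\le\frac14$. Then
\[
(i\pa_t+\tfrac12\Delta_S)\,\mathcal C\varphi u=\tfrac12\mathcal C[\Delta_S,\varphi]u=O(h^\infty).
\]
The eigenvalues $l(l+1)$ of $-\Delta_S$ are even, so $e^{i\pi\Delta_S}=1$. Hence $\mathcal C\varphi u(2\pi)=\mathcal C\varphi u_0+O(h^\infty)$, and $z_0\in\WF(u(2\pi))$.

Now let $\nu=\sqrt{2k}$. The flow of $H_\nu$ is $2\pi$-periodic near the orbit of $z_0$. Take $a=H_\nu c$, where $c\in C_0^\infty$ is supported arbitrarily close to $z_0$ and $H_\nu c(z_0)\ne0$. The averages of $a$ over the orbits vanish, so
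\[
a=\sum_{l\ne0}a_l,\qquad a_l\circ\exp sH_\nu=e^{ils}a_l .
\]
The $a_l$ are supported in a thin tube around the orbit of $z_0$, and they decrease rapidly in $l$ with all their derivatives. Since $H_k=\nu H_\nu$, the kernel of $\Op(a_h\circ\Phi_{2\pi})$ is
\[
(2\pi h)^{-2}\sum_{l\ne0}\int e^{i((x-y)\cdot\xi+2\pi l\,\nu(\bar x,\xi))/h}a_l(\bar x,\xi)\,d\xi,\qquad\bar x=\frac{x+y}2 .
\]
The $\xi$-gradient of the phase is $2(\bar x+\pi l\,\pa_\xi\nu-y)$. On the orbit of $z_0$, the vector $\pa_\xi\nu$ has length $\sqrt2$ and is orthogonal to $\bar x$. Thus $|\bar x+\pi l\,\pa_\xi\nu|\ge4|l|$ on a thin tube, and the gradient has length at least $4|l|$ for $|y|\le2$. By integration by parts, the kernel is $O(h^\infty)$ for $|y|\le2$, where it also has bounded support in $x$. This proves \eqref{test}. \qed

\appendix
\section{Appendix}

\begin{lem}\label{moyal}
Let $P(x,\xi)$ be a polynomial of degree at most two in $\xi$, whose coefficients satisfy $|\pa^\alpha c(x)|\le C_\alpha\jap x^{2-|\alpha|}$. Let $0<h\le1$ and $m,\rho\ge1$. Suppose that $b\in C_0^\infty(\re^{2n})$ is supported in $\{\jap x\ge\rho/K,\ |\xi|\le K/h\}$ and that
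\[
\norm{\pa_x^\nu\pa_\xi^\alpha b}_{L^2}\le C_\alpha h^{-n/2-|\nu|}(hm)^{|\alpha|},\qquad|\nu|\le2 .
\]
Then, for $N\ge3$, the Weyl symbol of $\Op(P)\Op(b)$ is
\[
\sum_{|\alpha|<N,\ |\nu|\le2}\frac{(i/2)^{|\alpha|}(-i/2)^{|\nu|}}{\alpha!\,\nu!}\,\pa_x^\alpha\pa_\xi^\nu P\cdot\pa_\xi^\alpha\pa_x^\nu b+r_N,
\]
where
\[
\norm{r_N}_{L^2}\le C_Nh^{-n/2-2}(1+hm)^2\Bigl(\frac{hm(1+hm)}\rho\Bigr)^{N-2}.
\]
The same holds for $\Op(b)\Op(P)$, with $i$ replaced by $-i$.
\end{lem}

\begin{proof}
The Weyl product of $P$ with $e^{i(x\cdot w+\xi\cdot\theta)}$ is $P(x-\theta/2,\xi+w/2)e^{i(x\cdot w+\xi\cdot\theta)}$. The Taylor expansion in $w$ is finite. So the symbol of $\Op(P)\Op(b)$ is exactly
\[
\sum_{|\nu|\le2}\frac{(-i/2)^{|\nu|}}{\nu!}(2\pi)^{-n}\int e^{i\xi\cdot\theta}(\pa_\xi^\nu P)(x-\theta/2,\xi)\,\widehat{\pa_x^\nu b}(x,\theta)\,d\theta ,
\]
where the hat denotes the Fourier transform in $\xi$. Expand each coefficient $c(x-\theta/2)$ in $\theta$ to order $N$. The Taylor polynomials give the stated sum. Let $r_c(x,\theta)$ be the Taylor remainder. For $|\beta|\le2$ and $\jap x\ge\rho/K$, Peetre's inequality gives
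\[
|\pa_\theta^\beta r_c|\le C|\theta|^{N-|\beta|}\sup_{0\le u\le1}\jap{x-u\theta/2}^{2-N}\le C\jap\theta^2\bigl(|\theta|\jap\theta/\rho\bigr)^{N-2}.
\]
By Plancherel's theorem, $\norm{r_N}_{L^2}$ is bounded by a finite sum of the $L^2$ norms of
\[
\pa_\theta^\beta r_c\cdot\bigl(\xi^{\beta'}\pa_x^\nu b\bigr)^\wedge,\qquad|\beta|+|\beta'|+|\nu|\le2 .
\]
The hypotheses on $b$ give $\norm{\,|\theta|^l(\xi^{\beta'}\pa_x^\nu b)^\wedge}_{L^2}\le C_lh^{-n/2-2}(hm)^l$ for all integers $l\geq0$, and the estimate follows. For the product in the other order, the signs of $\theta$ and $w$ in $P$ are reversed.
\end{proof}

\end{document}
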